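\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\Fix}{\mathrm{Fix}}
\DeclareMathOperator{\diam}{diam}

\title{Every Anosov-like action is determined at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barthelm\'e, Bonatti and Mann proved that a Smale-bounded Anosov-like action on a bifoliated plane is determined by the induced action on the circle at infinity. We remove Smale-boundedness, together with two of the five axioms, and show that the remaining list of three axioms cannot be shortened.

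When the plane is neither trivial nor skew, we describe its leaves directly in terms of the dynamics on the circle. This gives a rigidity theorem in which only one of the two actions is assumed to be Anosov-like. We also prove that the circle action is then minimal and extremely proximal.
\end{abstract}

\maketitle

\section{Introduction}

A pseudo-Anosov flow on a closed $3$-manifold $M$ gives two actions of $\pi_1(M)$. The first is on the orbit space, a plane with two transverse foliations, and by work of Barbot \cite{Bar} it determines the flow up to orbit equivalence. The second is on the circle that compactifies this plane \cite{Fen12,Bon}. Barthelm\'e, Frankel and Mann \cite{BFM} showed that the second action determines the first when the flow is transitive, and Barthelm\'e, Bonatti and Mann \cite{BBM} removed transitivity. See \cite{BWZ} for related reconstruction results and \cite{BM} for a general account.

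These theorems are proved in the axiomatic setting of \emph{Anosov-like actions}. The most general statement known to us is \cite[Theorem 1.9]{BBM}. It assumes that the actions are \emph{Smale-bounded}, which means roughly that every basic set lies between an attractor and a repeller. This hypothesis supplies a dense set of leaves through fixed points that are not corners of lozenges, and each such leaf can be read off from the action of one element on the circle. The hypothesis can fail for flows on noncompact manifolds \cite[Example 8.4]{BBM}. In the example of \cite[Proposition 8.10]{BBM} every fixed point is a corner, so there are no such leaves at all. The existence of an extremal Smale class is also assumed in the more recent work \cite{BMPZ}.

Here we detect leaves using sequences of elements. This needs no information about Smale classes, and it applies to all Anosov-like actions.

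\subsection*{Statement of results}
A \emph{bifoliated plane} is a plane $P$ with transverse foliations $\cF^\pm$. We allow isolated singularities with three or more prongs, at most one on each leaf. The plane is \emph{trivial} if it is isomorphic to $\R^2$, and \emph{skew} if it is isomorphic to $\{(a,b):a<b<a+1\}$, in both cases with the horizontal and vertical foliations. All actions preserve each foliation. A \emph{conjugacy} of two actions is an equivariant homeomorphism taking one pair of foliations to the other, in either order.

\begin{definition}[Weakly Anosov-like action]\label{def:weak}
An action of a group $G$ on $P$ is \emph{weakly Anosov-like} if the following hold.
\begin{itemize}
\item[(A1)] An element $g\neq 1$ that preserves a leaf fixes a point of that leaf. It topologically expands one of the two leaves through this point and contracts the other.
\item[(A2)] In each foliation, the leaves with nontrivial stabilizer have dense union.
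\item[(A4)] A leaf that is nonseparated from another leaf has nontrivial stabilizer.
\end{itemize}
\end{definition}

The labels are those of \cite{BBM}. An Anosov-like action satisfies two more axioms: singular points have nontrivial stabilizers (A3), and there are no totally ideal quadrilaterals (A5). Axioms (A1) and (A3) allow only one singularity on each leaf, so our convention on planes excludes no Anosov-like action.

\begin{theorem}[The circle action is a complete invariant]\label{thm:main}
Two weakly Anosov-like actions of a group are conjugate if and only if their actions on the circles at infinity are conjugate. In particular, this holds for all Anosov-like actions.
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:sharp}
Theorem \ref{thm:main} becomes false if any one of the three axioms is deleted from Definition \ref{def:weak}.
\end{theorem}

\subsection*{Reading the leaves from the circle}
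A \emph{chord} is a pair of distinct points of the circle at infinity $\partial P$. Each nonsingular leaf has a chord, formed by its endpoints. The next definition refers only to the action on $\partial P$.

\begin{definition}[Splitting chord]
A chord $c$ \emph{splits} if, for any two compact arcs $C,C'$ in different components of $\partial P\setminus c$, there is a sequence $g_n\in G$ such that $g_nC$ and $g_nC'$ converge to two distinct points.
\end{definition}

In the next three theorems, $G$ has a weakly Anosov-like action on a plane $P$ that is neither trivial nor skew.

\begin{theorem}[Leaves are splitting chords]\label{thm:leaves}
With countably many exceptions, a chord splits if and only if it is the chord of a leaf of $\cF^+$ or $\cF^-$.
\end{theorem}

This description lets us compare $P$ with planes on which the action satisfies none of the axioms.

\begin{theorem}[One-sided rigidity]\label{thm:onesided}
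Let $G$ act on an arbitrary bifoliated plane $P'$, and let $h\colon\partial P\to\partial P'$ be an equivariant homeomorphism.
\begin{enumerate}
\item For all but countably many leaves of $P$, the image of the chord under $h$ is the chord of a leaf of $P'$.
\item The map $h$ extends to a conjugacy $P\to P'$ if and only if no nontrivial element of $G$ acts as the identity on a nonempty open subset of either leaf space of $P'$. The extension is unique.
\end{enumerate}
\end{theorem}

Minimality of the circle action was proved by Bonatti \cite{Bon} for non-$\R$-covered Anosov flows on closed manifolds, and in \cite[Theorem 7.3]{BBM} for Smale-bounded actions. The remark following that theorem predicts that boundedness is unnecessary. We confirm this.

\begin{theorem}[Minimality]\label{thm:minimal}
The action on $\partial P$ is minimal. It is also extremely proximal: every proper closed arc has images of arbitrarily small diameter.
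\end{theorem}

Combining these results with a theorem of Burger \cite{Bur} gives a cohomological classification.

\begin{corollary}\label{cor:euler}
Consider two orientation-preserving weakly Anosov-like actions of a countable group $G$ on oriented planes that are neither trivial nor skew. If their circle actions have the same real bounded Euler class in $H^2_b(G;\R)$, then the two actions are conjugate.
\end{corollary}

The main step is Proposition \ref{prop:key}: every interval of leaves contains a fixed leaf whose stabilizer shrinks the arc of $\partial P$ lying above the interval. If this fails, the fixed leaves carry lozenges that line up into a \emph{staircase}, and we show that one staircase forces the whole plane to be skew.

\subsection*{Outline}
Section \ref{sec:prelim} sets up notation and derives the structure theory we need from the three axioms. Section \ref{sec:stair} treats staircases and proves Theorem \ref{thm:minimal}. Section \ref{sec:split} proves Theorem \ref{thm:leaves}. Section \ref{sec:rigid} proves Theorems \ref{thm:onesided} and \ref{thm:main} and Corollary \ref{cor:euler}. The examples for Theorem \ref{thm:sharp} are in Section \ref{sec:examples}.

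\section{Preliminaries: chords, germs and lozenges}\label{sec:prelim}

We call the leaves of $\cF^+$ \emph{horizontal} and those of $\cF^-$ \emph{vertical}. Every statement has a transposed version in which the two are exchanged. No group acts until Section \ref{sec:loz}.

\subsection{Leaves and chords}
A leaf is \emph{regular} if it contains no singular point. A \emph{face} of a leaf is the line bounding a component of its complement. A \emph{ray} is a properly embedded half-line in a leaf. We use the following standard facts, which come from flow boxes and the index formula.

\begin{itemize}
\item[(P1)] A horizontal leaf and a vertical leaf meet at most once. A compact leaf segment with no singular point in its interior bounds a trivially foliated rectangle on each side. If two horizontal leaves both meet two vertical leaves, then the four bound a trivially foliated rectangle.
\end{itemize}

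\begin{theorem}[{Bonatti \cite[Theorems 2 and 3]{Bon}}]\label{thm:circle}
A plane with one foliation, or two transverse foliations, has a unique compactification to a closed disc with the following properties. Every end of a leaf converges to a point of the boundary circle. Each point of the circle is the limit of at most countably many ends. Each open arc contains the limits of uncountably many ends.
\end{theorem}

Thus two ends have different limits exactly when uncountably many ends lie between them on both sides. This gives:

\begin{itemize}
\item[(P2)] Distinct ends of the leaves through one point have distinct limits. Two distinct leaves of one foliation that meet a common leaf of the other have no common endpoint.
\end{itemize}

Two chords \emph{cross} if their four points are distinct and alternate. By (P2), two distinct regular leaves meet if and only if their chords cross, and a leaf of a given foliation is determined by its endpoints.

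A \emph{transversal} is an oriented open vertical arc $\sigma$ containing no singular point. We parametrize it by an interval of \emph{levels} and write $m_t$ for the horizontal leaf through $\sigma(t)$. Let $O_t$ and $U_t$ be the components of $P\setminus m_t$ containing the upper and lower parts of $\sigma$. They determine closed arcs
\[A_t=\overline{O_t}\cap\partial P,\qquad A'_t=\overline{U_t}\cap\partial P.\]
For $s<t$, the arc $A_t$ lies in the interior of $A_s$ and is disjoint from $A'_s$. A regular leaf $m_t$ is \emph{generic} if the endpoints of $A_s$ are continuous at $s=t$. These endpoints are monotone in $s$, so all but countably many leaves are generic.

\begin{lemma}\label{lem:connected}
After discarding any countable set of leaves, any two remaining generic leaves are joined by a finite sequence of such leaves, each meeting the next. Every chord is crossed by the chord of a generic leaf.
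\end{lemma}

\begin{proof}
The first assertion holds in each product chart, and the set of nonsingular points is connected. Given a chord $c$, discard the nongeneric leaves and the leaves with an endpoint in $c$. Suppose no remaining leaf crosses $c$. Then each has both ends in one component of $\partial P\setminus c$, and by the first assertion this component is always the same. The other component contains only countably many ends, contradicting Theorem \ref{thm:circle}.
\end{proof}

\subsection{Germs}
Two transversals have the same \emph{germ} if, near their upper ends, they meet the same horizontal leaves in the same order. By truncating and reversing a transversal we get two germs at each level $t$, denoted $\uparrow t$ and $\downarrow t$.

For a germ $e$ represented by $\sigma$, put
\[U_e=\bigcup_t U_t,\qquad A_e=\bigcap_t A_t.\]
By (P1), the frontier of $U_e$ in $P$ is a union of horizontal faces, which lie in distinct and pairwise nonseparated leaves. We call these the \emph{limit faces} of $e$. The components of $P\setminus U_e$ are the closed half-planes \emph{behind} the limit faces.

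Let $V_e$ be the set of vertical leaves that meet $m_t$ for all large $t$, ordered as they cross these leaves. By (P1) it is an interval, possibly a single leaf. The vertical leaves meeting a limit face $l$ form an open subinterval $V(l)$, and these subintervals are pairwise disjoint. Their complement
\[E_e=V_e\setminus\bigcup_l V(l)\]
is closed. It consists of the leaves $v$ for which $v\cap m_t$ leaves every compact set as $t$ increases.

An orientation-preserving automorphism of $P$ that preserves $e$ acts increasingly on $V_e$ and preserves $E_e$. If it moves a limit face, then all the iterates of that face are distinct.

\begin{lemma}\label{lem:wide}
If $A_e$ is not a point, then $V_e$ is not a single leaf.
\end{lemma}

\begin{proof}
This is clear if there is a limit face. Otherwise $U_e=P$. A ray ending in the interior of $A_e$ then starts in some $U_s$ and enters every $O_t$. Hence it is vertical and its leaf belongs to $V_e$. There are uncountably many such leaves.
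\end{proof}

\subsection{Lozenges and product regions}\label{sec:loz}
From now on, $G$ has a weakly Anosov-like action on $P$. The results of this subsection go back to Barbot and Fenley for flows \cite{Bar,Fen98}, and versions for Anosov-like actions appear in \cite{BFM} and \cite[Section 2]{BBM}. We give proofs because we assume neither (A3) nor (A5).

Let $\Fix$ be the set of points with nontrivial stabilizer. For $x\in\Fix$, let $G_x$ be the group of elements preserving every ray at $x$. By (A1) this group is infinite. It preserves the orientation of $P$.

\begin{lemma}[{see \cite[Lemma 2.6]{BFM}}]\label{lem:fix}
Each leaf contains at most one point of $\Fix$. On a singular leaf, this can only be the singular point.
\end{lemma}

\begin{proof}
The stabilizer of a singular leaf fixes its singular point, so that case follows from (A1). For a regular leaf, let $H$ be the group of elements preserving the leaf and its orientation. Each nontrivial element of $H$ has exactly one fixed point on the leaf. By Solodov's theorem \cite[Section 2.2.4]{Nav}, such a group is metabelian. If $H\ne1$, it therefore has a nontrivial abelian normal subgroup. This subgroup has a unique common fixed point, which $H$ must fix. For elements reversing the leaf, take squares.
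\end{proof}

For a ray $u$ at $x\in\Fix$, let $J(u)$ be the ordered set of transverse leaves meeting $u\setminus\{x\}$. Each nontrivial element of $G_x$ acts on it as a translation. It has an \emph{inner germ}, approaching $x$, and an \emph{outer germ} at the other end.

A \emph{pair} $(r,u)$ at $x$ consists of a horizontal ray $r$ and a vertical ray $u$ bounding a quadrant at $x$. It is \emph{full} if every leaf of $J(r)$ meets every leaf of $J(u)$. A full pair \emph{spans a lozenge} if there is a pair $(r',u')$ at another point $y\in\Fix$ with $J(r')=J(r)$ and $J(u')=J(u)$, the orders being reversed. The four rays are the \emph{sides} of the lozenge and $x,y$ are its \emph{corners}. In this case $G_x=G_y$, so by (A1) the leaves through $x$ are disjoint from those through $y$.

\begin{lemma}\label{lem:full}
Let $(r,u)$ be a pair at $x$, and let $e$ be the outer germ of $u$. Suppose $V_e$ contains a leaf on the same side of $\cF^-(x)$ as $r$. Then $(r,u)$ is full. Moreover, for $1\neq g\in G_x$, the interval $J(r)$ is a component of the set of leaves of $V_e$ moved by $g$.
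\end{lemma}

\begin{proof}
By (P1), the leaves of $J(r)$ close to $x$ meet all of $J(u)$. Applying powers of $g$ extends this to all of $J(r)$. Thus $J(r)$ is a $g$-invariant open interval of $V_e$ containing no leaf fixed by $g$.
\end{proof}

\begin{lemma}\label{lem:escape}
Let $w$ be a vertical ray at $y\in\Fix$ with inner germ $e$. Let $1\ne k\in G_y$ and $v\in E_e$. There is a vertical ray $u$, based at a fixed point of $k$, with $J(u)=J(w)$ and with outer germ $e$, such that:
\begin{enumerate}
\item if $kv=v$, then $u\subset v$;
\item if $kv\neq v$, then $v\in J(r)$ for a full pair $(r,u)$.
\end{enumerate}
In particular, $v$ meets every leaf of $J(w)$.
\end{lemma}

\begin{proof}
Suppose $kv=v$. Since $v$ meets the leaves of $J(w)$ close to $y$, it meets all of them. They cut out a $k$-invariant open arc of $v$ with no fixed point. By (A1), this arc is an open ray at the fixed point of $k$ on $v$. Its outer germ is $e$, because $v\in E_e$.

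Otherwise $v$ lies in a component of the set of leaves of $V_e$ moved by $k$. This component has an endpoint $v_0\in V_e$, since $k$ fixes $\cF^-(y)$. As $E_e$ is closed and invariant, $v_0\in E_e$. Apply the first case to $v_0$, and then Lemma \ref{lem:full}.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
Let $(r,u)$ be a full pair at $x$ that does not span a lozenge, and let $e$ be the outer germ of $u$. Then $J(r)\subset E_e$, and the whole quadrant bounded by $r$ and $u$ is the product $r\times u$.
\end{proposition}

\begin{proof}
The second assertion follows from the first and its transpose. So suppose that $V(l)$ meets $J(r)$ for some limit face $l$, and take $1\neq g\in G_x$.

Assume first that $gl=l$. Then $g$ fixes a point $y\in l$. By Lemma \ref{lem:full}, $J(r)$ is one of the two components of $V(l)\setminus\{\cF^-(y)\}$. The vertical ray $w$ at $y$ entering $U_e$ has inner germ $e$, so $J(w)=J(u)$ by $g$-invariance. This is a lozenge, contrary to hypothesis.

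Hence the intervals $g^nV(l)$ are pairwise disjoint. They are therefore relatively compact in $J(r)$, and their endpoints lie in $E_e$. By (A4), $l$ contains a point $y\in\Fix$. Let $w$ again be the vertical ray at $y$ entering $U_e$. Every leaf of $J(r)$ lies between two leaves of $E_e$, so it meets all of $J(w)$ by Lemma \ref{lem:escape} and (P1). Since $\cF^-(y)\in J(r)$, the set $J(w)$ consists exactly of the horizontal leaves in $U_e$ that meet every leaf of $J(r)$. In particular it is $g$-invariant.

Let $u^-$ be the other vertical ray at $x$ adjacent to $r$. The set $J(w)$ contains $\cF^+(x)$ and the nearby leaves on both sides of $r$. By invariance, the arc that $J(w)$ cuts out on $\cF^-(x)$ contains the whole line $u\cup u^-$. On the other hand, a nontrivial $k\in G_y$ moves $\cF^+(x)\in J(w)$, so it moves $\cF^-(x)$ by Lemma \ref{lem:fix}. Lemma \ref{lem:escape}(2), applied to $v=\cF^-(x)$, shows that this same arc has an endpoint in $P$. This is a contradiction.
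\end{proof}

\begin{proposition}\label{prop:noproduct}
Suppose $P$ is not trivial. Then no set $E_e$ contains a nondegenerate interval. Consequently every full pair spans a lozenge, and $A_e$ is a point whenever $U_e=P$.
\end{proposition}

\begin{proof}
The consequences follow from Proposition \ref{prop:dichotomy} and Lemma \ref{lem:wide}. Suppose that $C\subset E_e$ is a maximal interval homeomorphic to $\R$. By (A2), a dense set of its leaves contain points $x\in\Fix$. For each such $x$, the germ $e$ is the outer germ of a ray $u_x$ at $x$, so $G_x$ preserves $C$.

If $C$ had an endpoint $v_0\in V_e$, then all these groups would fix $v_0$, and hence fix one point $z\in v_0$ by Lemma \ref{lem:fix}. But the leaves of $C$ near $v_0$ meet $\cF^+(z)$, contradicting (A1). So $C=V_e$, and there is no limit face.

For each $x$ as above, both pairs containing $u_x$ are now full and span no lozenge. By Proposition \ref{prop:dichotomy}, the component $\Pi_x$ of $P\setminus\cF^+(x)$ entered by $u_x$ is a product. Take two such points $x\ne x'$. They lie on different horizontal leaves and their rays have the same outer germ, so after relabeling $x'\in\Pi_x$. Then $x'$ is nonsingular, and all horizontal leaves near $x'$ meet the same vertical leaves. Applying $G_{x'}$, so do all horizontal leaves meeting $\cF^-(x')$. The four pairs at $x'$ are thus full and span no lozenge. Their quadrants are products, so $P$ is trivial.
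\end{proof}

\begin{corollary}\label{cor:faces}
Suppose $P$ is not trivial. If one limit face of $e$ contains a point $y\in\Fix$, then every limit face contains a point $y'\in\Fix$ with $G_{y'}=G_y$. For every germ $e$, the set $E_e$ is discrete.
\end{corollary}

\begin{proof}
In case (2) of Lemma \ref{lem:escape}, the pair $(r,u)$ would span a lozenge, and $v$ would leave $U_e$ through one of its sides. So $G_y$ fixes $E_e$ pointwise and preserves each interval $V(l)$. As it preserves orientation, the first assertion follows from (A1).

If there are at least two limit faces, then such a point $y$ exists by (A4), and the leaves fixed by a nontrivial element are isolated in $V_e$ by (A1). If there is at most one limit face, then $E_e$ has at most two elements by Proposition \ref{prop:noproduct}.
\end{proof}

\section{Staircases and contraction at infinity}\label{sec:stair}

A level $s$ of a transversal is \emph{fixed} if $m_s$ contains a point $x_s\in\Fix$. Fixed levels are dense by (A2). We write $u_s$ for the vertical ray at $x_s$ entering $O_s$. It meets $m_t$ for all $t$ slightly larger than $s$.

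\subsection{Staircases}

\begin{definition}[Staircase]
A transversal is a \emph{staircase} if there is a dense set $D$ of fixed levels such that, for each $s\in D$, the ray $u_s$ is a side of a lozenge and meets $m_t$ for every level $t>s$.
\end{definition}

This property depends only on the ordered family of leaves $m_t$. It is $G$-invariant and passes to subarcs.

\begin{proposition}\label{prop:stair}
If $P$ is not trivial and contains a staircase, then $P$ is skew.
\end{proposition}

\begin{proof}
Let $\sigma$ be a staircase. For $s\in D$, let $y_s$ be the other corner of the lozenge and $w_s$ its vertical side at $y_s$. Then $w_s$ meets $m_t$ for all $t>s$, but the leaf containing $w_s$ misses $m_s$.

After shrinking $\sigma$ and $D$ and reparametrizing, we may work with levels in $(0,1]$, where $m_1$ is regular and all the $w_s$ cross $m_1$ on the same side of $\sigma$. Identify that half of $m_1$ with $[0,\infty)$. Write $v(a)$ for the vertical leaf through $a$, and $a(s)$ for the point on $w_s$. By (P1), for $s\in D$,
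\begin{equation}\label{eq:depth}
\begin{aligned}
&v(a)\text{ meets }m_t&&\text{if }a\le a(s)\text{ and }t>s,\\
&v(a)\text{ misses }m_t&&\text{if }a\ge a(s)\text{ and }t\le s.
\end{aligned}
\end{equation}
In particular $a(s)$ is strictly increasing. For $t\in(0,1)$, put
\[a_-(t)=\sup_{s<t}a(s),\qquad a_+(t)=\inf_{s>t}a(s).\]
The points $v(a)\cap m_t$ with $0\le a<a_-(t)$ fill a whole ray of $m_t$. Otherwise they would lie in a compact segment, which bounds a rectangle on its lower side. All these leaves $v(a)$ would then meet a common level below $t$, contradicting \eqref{eq:depth}.

\smallskip
\noindent\textbf{Step 1: $a_-(t)=a_+(t)$ for every $t$.}
Suppose not. Let $e$ be the germ $\downarrow t$, and $l\subset m_t$ its limit face through $\sigma(t)$. By \eqref{eq:depth}, $v(a)\in V_e$ for all $a\le a_+(t)$. The leaf $v_0=v(a_-(t))$ is an endpoint of $V(l)$, so it belongs to $E_e$, and it is interior to $V_e$. By Proposition \ref{prop:noproduct}, $e$ has a second limit face. Hence $t$ is a fixed level by (A4), and $G_{x_t}$ fixes $v_0$.

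Lemma \ref{lem:escape} gives a ray $w\subset v_0$, based at a point $z\in\Fix$, with $J(w)=J(u_t)$ and with outer germ $e$. Both pairs containing $w$ are full by Lemma \ref{lem:full}. Let $f$ be the face formed by their horizontal rays. Then
\begin{equation}\label{eq:wall}
\text{every vertical leaf meeting $f$ meets every leaf of $J(u_t)$.}
\end{equation}

Choose $s\in D$ below $t$, so close to $t$ that $v=v(a(s))$ meets $f$ at a point $p\ne z$. Let $\tau\subset v$ be a short transversal through $p$, oriented so that its lower half meets only leaves of $J(u_t)$. It is not a staircase. Indeed, for a level below $p$, the second vertical side of the required lozenge would cross $f$, while its leaf would miss that level. This contradicts \eqref{eq:wall}.

However, $p\neq y_s$ by Lemma \ref{lem:fix}, and this leaves two cases. If $p\in w_s$, then an element of $G_{x_s}$ moves the leaves through $\tau$ to levels of $\sigma$ just above $s$. If $p\notin w_s$, then $y_s$ lies on $v$ strictly between $m_t$ and $p$. An element of $G_{y_s}$ moves $\tau$ into a compact part of the open segment between $y_s$ and $p$. The leaves through that segment belong to $J(u_t)$, so an element of $G_{x_t}$ then moves the leaves through the image of $\tau$ to levels of $\sigma$ just above $t$. All these maps preserve the upward direction. In both cases $\tau$ is a staircase, a contradiction.

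\smallskip
\noindent\textbf{Step 2: a triangular quadrant.}
By Step 1, $a$ extends to an increasing homeomorphism from $(0,1)$ onto an interval. Put $v_s=v(a(s))$. The points $v_s\cap m_t$ with $s<t$ form a foliated copy of the triangle $\{0<s<t<1\}$. We saw that they leave every compact set as $s\uparrow t$. They also do so as $t\downarrow s$. Otherwise, by (P1), a leaf $v_{s'}$ with $s'\in D$ slightly larger than $s$ would meet $m_{s'}$.

Thus, for $s_0<t_0$ in $(0,1)$, the triangle $\{s_0<s<t<t_0\}$ is a whole quadrant at $v_{s_0}\cap m_{t_0}$. Call the open ideal arc of any quadrant of this shape a \emph{slope}. The ends in the quadrant occur in the order of their parameters, and the two ends with the same parameter are adjacent. By Theorem \ref{thm:circle}, each point $\xi$ of a slope is therefore the limit of exactly one horizontal end and one vertical end. Denote their leaves by $m_\xi$ and $v_\xi$. The slope has a unique orientation for which $v_\xi$ meets $m_\eta$ exactly when $\xi<\eta$.

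\smallskip
\noindent\textbf{Step 3: the triangles fill the plane.}
Let $B$ be a component of the union of all slopes, with this orientation. We claim that no leaf has two ends in $B$. Suppose two ends of a leaf bound an arc in $B$, and consider the leaf of the same foliation ending at the midpoint of this arc. It has another end in the arc, so two of its ends bound an arc of at most half the length. Iterating, we find a leaf with two ends in one slope. It would cross a side of the corresponding quadrant twice, which is impossible. This proves the claim. In particular $B\neq\partial P$, so $B$ is an open interval.

Suppose $\xi<\eta$ in $B$ and $v_\xi$ meets $m_\eta$. The rays from their intersection to $\xi$ and $\eta$, together with $[\xi,\eta]$, bound an open region $\Delta$. A leaf can enter $\Delta$ only once, and it has at most one end in $B$. So $\Delta$ contains no singular point, the leaves meeting it are the $v_{\xi'}$ and $m_{\eta'}$ with $\xi',\eta'\in(\xi,\eta)$, and these meet in $\Delta$ exactly when $\xi'<\eta'$. The union $\Omega$ of all such regions is thus an open subset of $P$ of the form
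\[\Omega=\{(\xi,\eta)\in B^2:\xi<\eta<\theta(\xi)\},\]
where $\theta\colon B\to B\cup\{+\infty\}$ is nondecreasing and $\theta(\xi)>\xi$.

Suppose that $v_\xi\not\subset\Omega$. Then the arc $v_\xi\cap\Omega$ runs from $\xi$ to a point $p\in P$. By (P1), for $\xi'<\xi$ close to $\xi$, the leaf $v_{\xi'}$ meets every $m_\eta$ with $\xi<\eta<\theta(\xi)$. By monotonicity $\theta$ is constant just below $\xi$, and all the corresponding arcs $v_{\xi'}\cap\Omega$ end on $\cF^+(p)$. If $v_{\xi'}$ contains a point $x\in\Fix$, then $G_x$ fixes $\xi'$. It therefore preserves $B$ and $\Omega$, and fixes the endpoint of this arc. By (A2), $\cF^+(p)$ contains infinitely many points of $\Fix$, contradicting Lemma \ref{lem:fix}.

So $\Omega$ is saturated by vertical leaves, and symmetrically by horizontal leaves. Hence $\Omega=P$. By Proposition \ref{prop:noproduct}, $\theta$ is not constant on any interval. By the transposed statement, its image is dense in $B$. Thus $\theta$ is a homeomorphism of $B$ without fixed points. Conjugating it to the unit translation shows that $P$ is skew.
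\end{proof}

\subsection{Contracting the arc above a transversal}

\begin{proposition}\label{prop:key}
Suppose $P$ is neither trivial nor skew. Every transversal $\sigma$ has a fixed level $s$, a level $t>s$, and an element $g\in G_{x_s}$ expanding $u_s$, for which one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item the regions $g^nO_t$, $n\in\Z$, are pairwise disjoint;
\item $u_s$ meets every level above $s$, and $A_e$ is a point, where $e$ is the outer germ of $u_s$.
\end{enumerate}
In either case $\diam(g^nA_t)\to0$ as $n\to+\infty$.
\end{proposition}

Step 2 of the proof uses one lozenge to obstruct another, an idea that appears in the non-corner criterion \cite[Lemma 2.29]{BFM}.

\begin{proof}
In case (i) the arcs $g^nA_t$ have disjoint interiors, and in case (ii) they decrease to $A_e$. This gives the last assertion. Assume now that neither case ever occurs. We will find a staircase, contradicting Proposition \ref{prop:stair}.

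\smallskip
\noindent\textbf{Step 1: every fixed level carries a lozenge.}
Let $s$ be a fixed level and $e$ the outer germ of $u_s$. We show that $u_s$ is a side of a lozenge, and that $s$ has one of two types:
\begin{itemize}
\item[(a)] $u_s$ meets every level above $s$;
\item[(b)] $\sigma$ passes through the lozenge, whose other corner lies at a level $s^+>s$.
\end{itemize}
If (a) holds, then $A_e$ is not a point. The lozenge comes from Lemmas \ref{lem:wide} and \ref{lem:full} and Proposition \ref{prop:noproduct}.

Otherwise, let $s^+$ be the supremum of the levels met by $u_s$, and let $g\in G_{x_s}$ expand $u_s$. Suppose that $u_s\cap m_t$ converges to a point $p$ as $t\uparrow s^+$. Choose $t_0<s^+$ so close to $s^+$ that $g(u_s\cap m_{t_0})$ lies beyond $p$. Beyond $p$ and $\sigma(s^+)$, the arcs $u_s$ and $\sigma$ enter disjoint regions. These lie behind distinct limit faces of $\uparrow s^+$, or are distinct complementary components of one singular leaf. For $t>s^+$ we therefore have $O_t\subset O_{t_0}\setminus gO_{t_0}$. Since $gO_{t_0}\subset O_{t_0}$, this gives (i).

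So $u_s\cap m_t$ leaves every compact set, and $e$ is the germ $\uparrow s^+$. The leaf containing $\sigma$ belongs to $V_e$ and crosses a horizontal ray $r$ adjacent to $u_s$. The pair $(r,u_s)$ is full, so it spans a lozenge, and (b) holds.

\smallskip
\noindent\textbf{Step 2: if $s_0$ has type (b), then $s_0^+$ has type (a).}
Suppose instead that $s_1=s_0^+$ and $s_2=s_1^+$ are both defined, and put $z=x_{s_1}$. The two lozenges share the horizontal side $r$ at $z$ that contains $\sigma(s_1)$. Every leaf of $J(r)$ therefore meets all levels in $[s_0,s_2]$. The leaf $\cF^-(z)$ meets all levels in $(s_0,s_2)$ and misses $m_{s_2}$.

Choose a fixed level $s\in(s_0,s_1)$, and iterate $s\mapsto s^+$ for as long as the result is defined and smaller than $s_1$. This process stops. Otherwise the levels would increase to some $s_*\le s_1$, and a nontrivial $g\in G_{x_s}$ would fix all their leaves and preserve the germ $\uparrow s_*$. By (A1), $g$ could not preserve the limit face in $m_{s_*}$, on which these leaves accumulate. Then (i) would hold for $t>s_*$.

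Replace $s$ by the last level obtained. We cannot have $s^+=s_1$, since $G_z$ would then fix $m_s$, which meets $\cF^-(z)$. Hence both vertical sides $u_s$ and $w$ of the lozenge at level $s$ cross the lower face of $m_{s_1}$. This face consists of $r$ and one other ray at $z$.

The leaf containing $w$ misses $m_s$. So it is neither $\cF^-(z)$ nor a leaf of $J(r)$, and it crosses the face on the opposite side of $z$ from $\sigma$. It is separated from $m_{s_2}$ by $\cF^-(z)$. Thus $s$ has type (b), with $s^+\le s_2$. But then $\sigma$ lies between $u_s$ and $w$, which forces $\cF^-(x_s)\in J(r)$. Therefore $\cF^-(x_s)$ meets $m_{s^+}$, a leaf through the opposite corner of its own lozenge. This is impossible.

\smallskip
\noindent\textbf{Step 3: conclusion.}
If the levels of type (a) are dense, then $\sigma$ is a staircase. If not, take an open subarc containing none of them. For each of its fixed levels $s$, the level $s^+$ lies outside the subarc by Step 2. This subarc is a staircase.
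\end{proof}

\subsection{Minimality}
As in \cite[Theorem 7.3]{BBM}, we consider elements fixing a point in a gap of an invariant set.

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
Suppose $B$ is a component of the complement of a nonempty closed invariant set, and let $\beta$ be an endpoint of $B$. Choose a generic leaf, say horizontal, with an end in $B$ and no end at $\beta$. Take a short transversal through it, so that every $m_t$ has an end in $B$. Orient it so that $\beta$ is interior to every $A_t$.

For each fixed level $s$, the group $G_{x_s}$ fixes a point of $B$, and hence fixes $\beta$. This rules out case (i) of Proposition \ref{prop:key}. So case (ii) holds at some level $s$. Then $A_e=\{\beta\}$, and $u_s$ ends at $\beta$. The same argument on the part of the transversal above $s$ gives $s'>s$ such that $u_{s'}$ ends at $\beta$. The leaves of these two rays are distinct by Lemma \ref{lem:fix}, and both meet $m_{s'}$. This contradicts (P2), so the action is minimal.

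Call an arc \emph{contractible} if it has images of arbitrarily small diameter. On any transversal, Proposition \ref{prop:key} gives a contractible arc $A_t$. Applied to the reverse of the part above $t$, it gives a contractible arc $A'_{t'}$ with $t'>t$. These two arcs cover $\partial P$. Given a proper closed arc $C$, minimality provides $g\in G$ with $gA_t\cap C=\emptyset$. Then $C\subset gA'_{t'}$, so $C$ is contractible.
\end{proof}

\section{Splitting chords}\label{sec:split}

In this section $P$ is neither trivial nor skew.

\begin{proposition}\label{prop:split}
The chord of every generic leaf of $P$ splits.
\end{proposition}

\begin{proof}
We may assume that the leaf is horizontal. Let $C,C'$ be compact arcs on its two sides. Choose a transversal through it, so short that $C\subset A_t$ and $C'\subset A'_t$ at every level. Proposition \ref{prop:key} gives a fixed level $s$ and an element $g\in G_{x_s}$, expanding $\cF^-(x_s)$, with $\diam(g^nC)\to0$. For levels $s_0<s<s_1$ close to $s$, expansion gives
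\[gA_{s_1}\subset A_{s_1},\qquad gA'_{s_0}\subset A'_{s_0}.\]

Repeat this on the subarc $(s_0,s_1)$ with its orientation reversed. We get $k\in G$ such that $\diam(k^jA'_{s_0})\to0$, and such that $k^jA'_{s_0}$ and $k^jA_{s_1}$ stay in two fixed disjoint closed arcs for $j\geq0$. If $n_j$ grows quickly enough, the images of $C$ and $C'$ under $k^jg^{n_j}$ both have diameter tending to zero. A subsequence converges to two distinct points.
\end{proof}

The next lemma assumes none of the axioms.

\begin{lemma}\label{lem:colors}
Let $G$ act on any bifoliated plane. Let $N^+$ be the set of chords crossing the chord of no horizontal face, and define $N^-$ using vertical faces. These sets are closed in the space of chords, invariant and disjoint. A splitting chord cannot be crossed both by a chord of $N^+$ and by a chord of $N^-$. In particular, every splitting chord belongs to $N^+\cup N^-$.
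\end{lemma}

\begin{proof}
Crossing is an open and invariant condition, and disjointness follows from Lemma \ref{lem:connected}. Suppose that chords $c^\pm\in N^\pm$ both cross a splitting chord. On each side of it, take a compact arc containing one point of $c^+$ and one point of $c^-$. Splitting gives a sequence $g_n$ for which $g_nc^+$ and $g_nc^-$ converge to the same chord. This chord lies in $N^+\cap N^-$, a contradiction. The last assertion follows because horizontal faces have chords in $N^+$ and vertical faces have chords in $N^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:leaves}]
By Proposition \ref{prop:split} and Lemma \ref{lem:colors}, it suffices to show that all but countably many chords in $N^+$ are chords of leaves.

For a germ $e$, let $K_e$ be obtained from $A_e$ by deleting the open arcs behind the limit faces. We claim that $K_e$ is countable. A ray ending in the interior of $K_e$ meets $U_e$, crosses all later leaves of the germ, and passes behind no limit face. So its leaf lies in $E_e$, which is countable by Corollary \ref{cor:faces}. Hence $K_e$ has empty interior. Since $E_e$ is closed and discrete, only finitely many limit faces lie between any two. Thus $K_e$ consists of the endpoints of $A_e$ and of the limit faces, which proves the claim.

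Fix a countable dense family of generic vertical leaves. By Lemma \ref{lem:connected}, each $c\in N^+$ is crossed by a generic vertical leaf, and hence by a member $v$ of this family. If an open arc cut off by a horizontal face contains a point of $c$, then its closure contains $c$. Such an arc must therefore contain an end of $v$.

View $v$ as a transversal. At each regular level $s$ we have $c\subset A_s$ or $c\subset A'_s$. If the same alternative holds throughout, then $c\subset K_e$ for the germ $e$ at one end of $v$. Otherwise the alternative changes at some level $t$, and $c\subset A_{\uparrow t}\cap A_{\downarrow t}$. If $m_t$ is generic, then $c$ is its chord. If not, the observation above shows that either $c$ consists of endpoints of $m_t$, or $c\subset A'_t$, or $c\subset A_t$. In the last two cases it also shows that $c\subset K_{\uparrow t}$ or $c\subset K_{\downarrow t}$, respectively. There are countably many choices of $v$ and of a nongeneric level, so we are done.
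\end{proof}

\section{The circle action determines the plane}\label{sec:rigid}

As in \cite{BBM}, we pass from chords to the plane using the following theorem.

\begin{theorem}[{Barthelm\'e--Bonatti--Mann \cite[Corollary E]{BBM2}}]\label{thm:completion}
In each of two bifoliated planes $P$ and $P'$, choose a dense set of leaves in each foliation. Suppose a homeomorphism $h\colon\partial P\to\partial P'$ maps the set of chords of the chosen leaves of $P$ onto that of $P'$. Then $h$ extends uniquely to a homeomorphism $P\to P'$ taking one pair of foliations to the other.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:onesided}]
Identify the circles by $h$. In this proof, $N^\pm$ are the sets of Lemma \ref{lem:colors} for $P'$.

\smallskip
\noindent\textbf{Step 1: matching the foliations.}
The chord of each generic leaf of $P$ splits, so it lies in exactly one of $N^+$ and $N^-$. Suppose two such chords $c,c'$ cross, with $c\in N^+$. By Lemma \ref{lem:connected}, $c$ is crossed by a vertical leaf of $P'$, whose chord lies in $N^-$. Hence $c'\notin N^+$. The same holds with the signs exchanged. By the first part of Lemma \ref{lem:connected}, we can name the foliations of $P'$ so that the generic horizontal leaves of $P$ have chords in $N^+$, and the generic vertical leaves have chords in $N^-$.

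\smallskip
\noindent\textbf{Step 2: generic leaves of $P$ are leaves of $P'$.}
Let $c$ be the chord of a generic horizontal leaf of $P$, and let $c'$ be the chord of a generic vertical leaf crossing it. On this vertical leaf, take any two levels $s<t$. There is a generic level between them, so some sequence $g_n$ shrinks $A'_s$ and $A_t$ to two distinct points. These points form the chord $\lim g_nc'$, which lies in $N^-$. It is therefore crossed by a generic horizontal leaf of $P'$. For large $n$, the preimage of this leaf under $g_n$ separates $A'_s$ from $A_t$.

Taking $s$ and $t$ close to the level of $c$, first on one side and then on the other, shows that $c$ is a limit from both sides of chords of horizontal leaves of $P'$. A vertical leaf of $P'$ crossing $c$ meets these approximating leaves. Choose a point on it between the two approximating sequences. The horizontal leaf through this point has all its endpoints in $c$. By (P2) it is regular, with chord $c$. Together with the transposed argument, this proves (1).

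\smallskip
\noindent\textbf{Step 3: density in $P'$.}
Suppose some transversal $\tau$ of $P'$ meets none of the horizontal leaves found in Step 2. Let $X$ be the set of endpoints of the horizontal leaves through $\tau$. It is infinite. We will find a nontrivial element fixing $X$ pointwise, and hence fixing all these leaves.

For each generic horizontal leaf $m$ of $P$, the set $X$ lies in one of the two closed arcs bounded by its chord. Let $H_m\subset P$ be the open half-plane on the other side of $m$. Since $X$ is infinite, any two of these half-planes are nested or disjoint.

They do not cover $P$. If they did, then by connectedness an increasing sequence $H_{m_j}$ would exhaust $P$. The opposite closed arcs all contain $X$, so they intersect in a nondegenerate arc. A ray ending in the interior of that arc crosses $m_j$ for all large $j$. The germ $e$ at its end has $U_e=P$ and $A_e$ nondegenerate, contradicting Proposition \ref{prop:noproduct}.

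So some horizontal leaf $l$ of $P$ is disjoint from every $H_m$. Let $Z$ be its class for the equivalence relation generated by containing limit faces of a common germ. This class is countable. Let $\mathcal E$ be the set of germs having a limit face in a leaf of $Z$. The union of the leaves in $Z$ and the sets $U_e$, $e\in\mathcal E$, is saturated by horizontal leaves. It is also saturated by vertical leaves: a vertical leaf can leave $U_e$ only through a leaf of $Z$, and each vertical ray starting on a leaf of $Z$ stays in some $U_e$ after its initial point. So this union is $P$.

The open arcs $\partial P\setminus A_e$, $e\in\mathcal E$, thus contain all but countably many horizontal ends. By minimality, finitely many translates of any open arc cover the circle, so every open arc contains uncountably many horizontal ends. The union of the arcs $\partial P\setminus A_e$ is therefore dense.

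This union is disjoint from $X$. Indeed, let $m_t\notin Z$ be a generic leaf in a representative of $e\in\mathcal E$. It cannot separate two limit faces of one germ, so all leaves of $Z$ lie in $O_t$. In particular $l\subset O_t$. This gives $H_{m_t}=U_t$ and $X\subset A_t$. Letting $t$ increase, we get $X\subset A_e$.

It follows that $X$ lies in the closure of the set of endpoints of the arcs $A_e$, $e\in\mathcal E$. Since $X$ is infinite, so are $\mathcal E$ and $Z$. In particular $l$ is nonseparated from another leaf, and by (A4) it contains a point $y\in\Fix$. Applying Corollary \ref{cor:faces} repeatedly shows that $G_y$ preserves every germ in $\mathcal E$. It fixes the endpoints of each $A_e$, and hence fixes $X$ pointwise.

\smallskip
\noindent\textbf{Step 4: conclusion.}
Assume the condition in (2). By Step 3 and its transpose, the leaves found in Step 2 are dense in both foliations of $P'$. Theorem \ref{thm:completion} extends $h$, and uniqueness makes the extension equivariant. Conversely, if $h$ extends to a conjugacy, then the action on $P'$ satisfies (A1), which implies the condition.
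\end{proof}

\begin{rem}\label{rem:finite}
The class $Z$ in Step 3 is infinite. So if every class of the equivalence relation generated by nonseparation in $P$ is finite, then $h$ extends with no hypothesis on the action on $P'$.
\end{rem}

The trivial and skew planes must be treated separately. In the skew case the argument follows ideas of Barbot \cite{Bar}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
A conjugacy extends to the circles by Theorem \ref{thm:circle}. Conversely, let $h\colon\partial P\to\partial P'$ conjugate the circle actions of two weakly Anosov-like actions. If one of the planes is neither trivial nor skew, then Theorem \ref{thm:onesided} applies. So assume that each is trivial or skew.

The circle of a trivial plane consists of four corners and four open sides, two for each leaf space. The circle of a skew plane consists of two poles and two open sides, each parametrized by the horizontal leaves.

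No leaf has a finite orbit. Otherwise it would contain a point $z\in\Fix$, fixed by a power of every element by Lemma \ref{lem:fix}. Applying this to an element fixing a nearby leaf contradicts (A1). So the points with finite orbit are exactly the corners or the poles. The planes thus have the same type, and $h$ takes sides to sides.

Suppose they are trivial. Name the foliations of $P'$ so that the two sides parametrized by horizontal leaves correspond under $h$. They give two homeomorphisms $\phi_1,\phi_2$ between the horizontal leaf spaces. For $x\in\Fix$, the map $\phi_2^{-1}\phi_1$ commutes with $G_x$, which fixes exactly one horizontal leaf. By (A2), $\phi_1=\phi_2$, and this map is therefore $G$-equivariant. The same holds for vertical leaves, and the product of the two maps is a conjugacy.

Suppose they are skew, with coordinates $a<b<a+1$, and let $T(t)=t+1$. An automorphism preserving each foliation has one of the forms
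\[
\begin{aligned}
(a,b)&\mapsto(f(a),f(b)),&& f\text{ increasing},\ fT=Tf,\\
(a,b)&\mapsto(f(a)-1,f(b)),&& f\text{ decreasing},\ fT=T^{-1}f.
\end{aligned}
\]
The actions are thus determined by their representations $\rho,\rho'$ on the $b$-line. Let $G^0$ be the subgroup preserving each side of the circle. For both actions it consists of the elements of the first form. Restricting $h$ to one side gives a homeomorphism $\phi$ of $\R$ conjugating $\rho|_{G^0}$ to $\rho'|_{G^0}$.

Let $x=(a,b)\in\Fix$ and $1\ne g\in G_x$. By (A1), the fixed set of $\rho(g)$ is $(a+\Z)\cup(b+\Z)$, with one coset attracting and the other repelling. A homeomorphism commuting with $\rho(g)$ therefore moves $b$ by an integer. By (A2), the centralizer of $\rho(G^0)$ in $\mathrm{Homeo}_+(\R)$ is $\langle T\rangle$, and likewise for $\rho'$. Hence $\phi T\phi^{-1}=T^{\pm1}$, and $\phi$ comes from an automorphism of the skew plane. We may now assume that $\rho=\rho'$ on $G^0$.

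For $g\notin G^0$, the map $\rho'(g)\rho(g)^{-1}$ centralizes $\rho(G^0)$. It equals $T^j$, with $j$ independent of $g$. The map $(a,b)\mapsto(b,a+1)$ preserves the skew plane and exchanges its foliations. Conjugating by it leaves $\rho|_{G^0}$ unchanged and replaces $\rho(g)$ by $T\rho(g)$ for $g\notin G^0$. Its $j$-th power is the required conjugacy.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:euler}]
By Theorem \ref{thm:minimal}, both circle actions are minimal and extremely proximal, hence strongly proximal. Burger \cite[Theorem 1.3]{Bur} shows that two nonconjugate minimal, strongly proximal, orientation-preserving circle actions of a countable group have real bounded Euler classes at distance $1$. So the circle actions are conjugate, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Examples}\label{sec:examples}

This section proves Theorem \ref{thm:sharp}. Let $\Gamma$ be the fundamental group of the unit tangent bundle of a closed orientable hyperbolic surface. It acts minimally on $\R$ by increasing homeomorphisms commuting with $t\mapsto t+1$. The diagonal action on $P_0=\{a<b<a+1\}$ is the orbit space action of the geodesic flow, so it is Anosov-like.

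\begin{example}[Axioms (A1) and (A2)]
The diagonal action of $\Gamma$ on $\{a<b<a+2\}$ satisfies (A2) and (A4). Its circle action is conjugate to that of $P_0$, since both circles consist of two poles and two copies of $\R$. It fails (A1), so it is not conjugate to the action on $P_0$.

For (A2), let the trivial group act on a trivial plane and on a skew plane. Both actions satisfy (A1) and (A4).
\end{example}

For (A4) we adapt the blow-up and free product construction of \cite[Theorem 8.11]{BBM}. The new point is that a skew piece can be glued in by a reflection without changing the circle action.

\begin{theorem}\label{thm:example}
The group $\Gamma*\Gamma$ has two nonconjugate actions on nonsingular bifoliated planes, both satisfying (A1) and (A2), whose circle actions are conjugate.
\end{theorem}

\begin{proof}
\textbf{Step 1: the planes.}
Blow up, in the manner of Denjoy, the orbit of a point of $\R$ with trivial stabilizer. This gives a new action of $\Gamma$ on $\R$ and a monotone equivariant map $\pi$ to the old one. It collapses a dense family of disjoint closed intervals $\gamma I$, $\gamma\in\Gamma$. The group acts on the bifoliated planes
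\[X^+=\{a<\pi(b)<a+1\},\qquad X^-=\{\pi(a)<b<\pi(a)+1\}.\]
These contain the open rectangles $Q^+=X^+\cap\{b\in\mathring I\}$ and $Q^-=X^-\cap\{a\in\mathring I\}$, each with pairwise disjoint translates. The frontier of $Q^+$ in $X^+$ consists of its open horizontal sides. The frontier of $Q^-$ in $X^-$ consists of its open vertical sides.

Let $\Phi\colon Q^+\to Q^-$ be the affine map preserving both oriented coordinate directions. Write $G=\Gamma_+*\Gamma_-$, with two copies of $\Gamma$. Form $P$ from
\[(G\times_{\Gamma_+}X^+)\sqcup(G\times_{\Gamma_-}X^-)\]
by identifying $[g,q]$ with $[g,\Phi(q)]$ for all $g\in G$ and $q\in Q^+$. We call the copies of $X^\pm$ \emph{pieces}. They are glued along open rectangles in the pattern of the Bass--Serre tree. A sequence leaving every compact subset of a rectangle cannot converge in both adjacent pieces, so $P$ is Hausdorff. It is a simply connected noncompact surface, hence a plane, with two nonsingular foliations and an action of $G$.

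Define $P'$ in the same way, after composing $\Phi$ with the reflection of $Q^+$ that reverses each horizontal segment.

\smallskip
\noindent\textbf{Step 2: the axioms.}
The following applies to both planes. Every horizontal leaf is either a leaf of a copy of $X^-$, or a leaf of a copy of $X^+$ that misses the rectangles. The transposed statement holds for vertical leaves. This assigns a piece to each leaf, equivariantly.

An element $g\neq1$ fixing a leaf preserves its piece, so after conjugation it lies in $\Gamma_\pm$. It fixes the image leaf in $P_0$, and hence a point of that leaf. Neither leaf through this point is blown up, since the blown-up leaves have trivial stabilizers. The point therefore lifts to a unique fixed point. Its leaves are expanded and contracted because $\pi$ is monotone and equivariant. This proves (A1).

Fixed horizontal leaves are dense in each copy of $X^-$, and hence in every rectangle. The rectangles are dense in each copy of $X^+$. Together with the transposed argument, this proves (A2).

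\smallskip
\noindent\textbf{Step 3: the circle actions are conjugate.}
The involution $\iota(a,b)=(2\pi(b)-1-a,\,b)$ of $X^+$ reverses every horizontal leaf. Choose coset representatives to identify the copies of $X^+$ with $X^+$. Define $F\colon P\to P'$ to be $\iota$ on each copy of $X^+$, and the identity outside the rectangles in each copy of $X^-$.

Seen in a copy of $X^-$, the map $F$ has the form $(a,b)\mapsto(F_b(a),b)$. Each $F_b$ is an increasing homeomorphism, and $F_b(a)$ is continuous in $b$. So $F$ is a homeomorphism preserving the horizontal foliations. It is $G$-equivariant on the set of oriented horizontal leaves: it keeps the orientations of those assigned to copies of $X^-$ and reverses the others.

Every open arc of $\partial P$ contains uncountably many horizontal ends. Otherwise it would contain an end of a generic vertical leaf, and hence corresponding ends of an interval of vertical leaves in one copy of $X^+$. But between two such ends of $X^+$ lie uncountably many horizontal ends. The same holds in $P'$. By the uniqueness in Theorem \ref{thm:circle}, both circles are the circles at infinity of the horizontal foliations alone. Thus $F$ extends to a homeomorphism between them. This extension is equivariant on a dense set, and hence everywhere.

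\smallskip
\noindent\textbf{Step 4: the actions on the planes are not conjugate.}
Choose nontrivial elements $g_\pm\in\Gamma_\pm$ having fixed points. All fixed points of $g_\pm$ lie in the copy of $X^\pm$ stabilized by $\Gamma_\pm$. As in $P_0$, the full pairs at each of these points are those bounding the upper right and lower left quadrants. An ordered pair $(r,u)$ determines an orientation of the plane. The full pairs for $g_+$ and for $g_-$ determine the same orientation of $P$, but opposite orientations of $P'$. A conjugacy would preserve this distinction, whether or not it exchanged the foliations.
\end{proof}

The rectangles in this construction are totally ideal quadrilaterals, so these actions satisfy (A3) but not (A5). We leave two questions open.

\begin{question}
Does Theorem \ref{thm:main} hold for actions satisfying (A1), (A2), (A3) and (A5)?
\end{question}

\begin{question}
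Outside the case of Remark \ref{rem:finite}, for which planes $P$ is the condition in Theorem \ref{thm:onesided}(2) automatic?
\end{question}

\begin{thebibliography}{BMPZ}

\bibitem[Bar]{Bar} T.~Barbot, \emph{Caract\'erisation des flots d'Anosov en dimension 3 par leurs feuilletages faibles}, Ergodic Theory Dynam. Systems \textbf{15} (1995), 247--270.

\bibitem[BBM1]{BBM} T.~Barthelm\'e, C.~Bonatti and K.~Mann, \emph{Nontransitive pseudo-Anosov flows}, arXiv:2411.03586.

\bibitem[BBM2]{BBM2} T.~Barthelm\'e, C.~Bonatti and K.~Mann, \emph{Completing prelaminations}, arXiv:2406.18917.

\bibitem[BFM]{BFM} T.~Barthelm\'e, S.~Frankel and K.~Mann, \emph{Orbit equivalences of pseudo-Anosov flows}, arXiv:2211.10505.

\bibitem[BM]{BM} T.~Barthelm\'e and K.~Mann, \emph{Pseudo-Anosov flows: a plane approach}, arXiv:2509.15375.

\bibitem[BMPZ]{BMPZ} T.~Barthelm\'e, K.~Mann, N.~Paulet and A.~Zalloum, \emph{Pseudo-Anosov flows and the geometry of Anosov-like group actions}, arXiv:2605.12837.

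\bibitem[Bon]{Bon} C.~Bonatti, \emph{Action on the circle at infinity of foliations of $\R^2$}, arXiv:2301.04530.

\bibitem[Bur]{Bur} M.~Burger, \emph{An extension criterion for lattice actions on the circle}, arXiv:0905.0136.

\bibitem[BWZ]{BWZ} H.~Baik, C.~Wu and B.~Zhao, \emph{Reconstruction of Anosov flows from infinity}, arXiv:2407.07634.

\bibitem[Fen1]{Fen98} S.~Fenley, \emph{The structure of branching in Anosov flows of 3-manifolds}, Comment. Math. Helv. \textbf{73} (1998), 259--297.

\bibitem[Fen2]{Fen12} S.~Fenley, \emph{Ideal boundaries of pseudo-Anosov flows and uniform convergence groups with connections and applications to large scale geometry}, Geom. Topol. \textbf{16} (2012), 1--110.

\bibitem[Nav]{Nav} A.~Navas, \emph{Groups of circle diffeomorphisms}, University of Chicago Press, 2011.

\end{thebibliography}

\end{document}
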